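\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}

\title{On the integral motive of a very general abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study self-correspondences of abelian varieties with integral coefficients. For a very general polarized complex abelian variety of dimension $g\geq 5$, we prove that the eigenvalues of any algebraic correspondence in degrees $1,\dots,2g-1$ all have the same parity. The reduced integral homological motive is therefore indecomposable. It also follows that no smooth ample divisor carries a universal zero-cycle.
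\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex abelian variety of dimension $g$, and let $\pi_k\in H^{2g}(A\times A,\Z)$ denote the projector onto $H^k(A,\Z)$. The classes $\pi_0$ and $\pi_{2g}$ are those of the two axes of $A\times A$. They split the Chow motive of $A$ as
\[
h(A)=\mathbf 1\oplus \tilde h(A)\oplus \mathbf 1(-g).
\]

With rational coefficients, the reduced motive $\tilde h(A)$ is well understood. By the work of Shermenev \cite{Sh} and of Deninger and Murre \cite{DM}, it is the sum of $2g-1$ pieces, one in each degree. The known formulas for the projectors have denominators, and one may ask how much of this decomposition exists over $\Z$. For a Jacobian, all the $\pi_k$ are classes of integral cycles (see Remark~\ref{rk:jac}). Voisin \cite{Vo2} calls $A$ \emph{split} if $\pi_1$ is such a class. She shows that direct summands of products of Jacobians are split, and relates this property to the existence of universal zero-cycles.

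More recently, Engel, de Gaay Fortman and Schreieder \cite{EGFS} proved that every curve on a very general principally polarized abelian variety of dimension $\geq 4$ has class an even multiple of the minimal class. This prevents one from building integral projectors out of curves. It leaves room for projectors of other kinds, such as one separating even from odd cohomology. Our first theorem rules all of them out.

\begin{thmintro}[Theorem~\ref{th:main}]\label{A}
Let $A$ be a very general polarized abelian variety of dimension $g\geq 5$, of any type. For every $\Gamma\in \CH^g(A\times A)$, the eigenvalues of $\Gamma$ on $H^1(A,\Q)\oplus\dots\oplus H^{2g-1}(A,\Q)$ are integers of the same parity. Consequently, in any decomposition $\tilde h(A)=M\oplus M'$ with coefficients in $\Z$ or in $\Z/2\Z$, one of the two summands has zero cohomology.
\end{thmintro}

Thus $\tilde h(A)$ is indecomposable as a homological motive. The prime $2$ is essential: once it is inverted, the involution $-1$ separates even from odd cohomology. For principal polarizations, the statement fails when $g=2$ or $3$. When $g=4$ we obtain only part of it, enough to see that $A$ is not split (Proposition~\ref{pr:cong}). We do not address the existence of nonzero Chow summands with zero cohomology.

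Theorem~\ref{A} links $H^1$ with $H^{2g-1}$, and this has a consequence for zero-cycles. Let $f:Y\to A$ be a morphism from a smooth projective variety. A cycle $\Xi\in \CH^{\dim Y}(A\times Y)$ is a family of zero-cycles $\Xi_a$ on $Y$. Adding up the points of $f_*(\Xi_a-\Xi_0)$ defines an endomorphism $e(\Xi)$ of $A$. When $f$ is the Albanese map and $e(\Xi)=\id$, one says that $\Xi$ is a \emph{universal zero-cycle} (see \cite{Vo2}).

\begin{thmintro}[Theorem~\ref{th:zero}]\label{B}
Let $A$ be very general, either of dimension $\geq 5$ and of any type, or principally polarized of dimension $4$. If $f$ is not surjective, then $e(\Xi)$ is multiplication by an even integer. In particular, no smooth ample divisor on $A$ has a universal zero-cycle.
\end{thmintro}

This applies to the theta divisor of a very general principally polarized abelian variety of dimension $\geq 4$. The theorem of \cite{EGFS} quoted above is the case in which $Y$ is a curve and the polarization is principal.

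Both results are deduced, with the help of Steenrod operations and of specialization to products, from a statement in codimension $2$.

\begin{thmintro}[Theorem~\ref{th:P}]\label{C}
Let $A$ be very general of dimension $\geq 4$, of any type, and let $P$ be the class of the Poincar\'e bundle on $A\times \hat A$. The integral Hodge class $P^2/2$ is not algebraic.
\end{thmintro}

As in \cite{EGFS}, the obstruction comes from degenerations and monodromy, but our argument does not use the results of that paper. A cycle of class $P^2/2$ gives rise to a homologically trivial cycle on $A\times A\times \hat A$. We evaluate its Abel--Jacobi invariant on real $3$-tori, in the manner of Harris's harmonic volume \cite{Ha}. On certain tori the value is constant in moduli, by the method of Green and Voisin \cite{Gr}, which Nori and Fakhruddin applied to abelian varieties (see \cite{Fa}). It then vanishes, because these tori collapse in a maximal degeneration. Seven such vanishings contradict a computation on the cube of an elliptic curve. For earlier constraints on Abel--Jacobi invariants obtained from special fibers, see Bloch and Esnault \cite{BE} and Zharkov \cite{Zh}.

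\bigskip
\emph{Notation.}
A cohomology class is \emph{algebraic} if it is the class of a cycle with integer coefficients. A \emph{type} is a sequence $1=d_1\mid d_2\mid\dots\mid d_g$ of positive integers. It determines a lattice $H$ with basis $e_1,f_1,\dots,e_g,f_g$ and an alternating form $\psi$ with $\psi(e_i,f_j)=d_i\delta_{ij}$ and $\psi(e_i,e_j)=\psi(f_i,f_j)=0$. We write $\Sp$ for the symplectic group of $\psi$, and $\Sg$ for the Siegel space of complex structures $J$ on $H_\R$ polarized by $\psi$. We set $V=\Hom(H,\Z)$, with dual basis $\alpha_i,\beta_i$. For $J\in\Sg$, the tori $A_J=H_\R/H$ and $\hat A_J=V_\R/V$ are dual abelian varieties. The polarization is $\theta=\sum\theta_i$, where $\theta_i=d_i\alpha_i\beta_i$.

We say that $A_J$ is \emph{very general} if all Hodge classes on products of copies of $A_J$ and $\hat A_J$ are $\Sp$-invariant, and if those which are algebraic remain algebraic at every point of $\Sg$. Relative Chow varieties have countably many components, each of them proper, so this excludes only a countable union of proper closed analytic subsets of $\Sg$. A class $\Gamma$ on $A\times A$ acts on cohomology by $\Gamma(\eta)=p_{1*}(\Gamma\cdot p_2^*\eta)$.

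\section{The divided square of the Poincar\'e class}

The goal of this section is the following theorem.

\begin{thm}\label{th:P}
If $A$ is very general of dimension $g\geq 4$, no odd multiple of $P^2/2\in H^4(A\times\hat A,\Z)$ is algebraic.
\end{thm}

\begin{rmk}\label{rk:theta}
For a principal polarization, the pull-back of $\theta$ by the addition map is $p_1^*\theta+p_2^*\theta\pm P$. Theorem~\ref{th:P} therefore implies that no odd multiple of $\theta^2/2$ is algebraic, a fact due to \cite{EGFS}.
\end{rmk}

\subsection{Reminders on the Abel--Jacobi map}

Let $\zeta$ be a homologically trivial cycle of codimension $2$ on an abelian variety $X$. We identify the intermediate Jacobian with $H^3(X,\R/\Z)$, so that the Abel--Jacobi invariant is a homomorphism
\[
\AJ(\zeta):H_3(X,\Z)\to\R/\Z.
\]
It depends only on the rational equivalence class of $\zeta$ and is compatible with pull-backs. If $\zeta=\partial C$, its value on $\gamma$ is, up to sign, the integral over $C$ of the translation-invariant form Poincar\'e dual to $\gamma$.

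Suppose that $\gamma$ is the class of a real subtorus of dimension $3$, and let $q:X\to X/\gamma$ be the quotient map. The form dual to $\gamma$ is the pull-back of the invariant volume form of total mass $1$. The current $q_*C$ has top dimension, so it is an integer-valued function $F$ on $X/\gamma$. Its boundary $q_*\zeta$ determines $F$ up to an additive integer, and
\begin{equation}\label{eq:vol}
\AJ(\zeta)(\gamma)=\pm\int_{X/\gamma}F \pmod \Z.
\end{equation}
Fix a flat metric on $X/\gamma$, of diameter $c$. The total variation of $F$ is the mass $\mathbf M(q_*\zeta)$. Hence $\int|F(a+h)-F(a)|\,da\leq c\,\mathbf M(q_*\zeta)$ for every $h$. Averaging over $h$ bounds the $L^1$-distance from $F$ to its mean. As $F$ takes integer values, we obtain
\begin{equation}\label{eq:mass}
\mathrm{dist}\big(\AJ(\zeta)(\gamma),0\big)\leq c\,\mathbf M(q_*\zeta).
\end{equation}

\subsection{A computation on the cube of an elliptic curve}

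Let $A$ be any abelian variety, and let $\mathcal P\in\CH^1(A\times\hat A)$ be the normalized Poincar\'e bundle. Let $m,r_1,r_2:A\times A\times\hat A\to A\times\hat A$ send $(a_1,a_2,\hat a)$ to $(a_1+a_2,\hat a)$, $(a_1,\hat a)$, $(a_2,\hat a)$, respectively. If $Z$ is a cycle of class $P^2/2$, then
\begin{equation}\label{eq:zeta}
\zeta(Z)=m^*Z-r_1^*Z-r_2^*Z-r_1^*\mathcal P\cdot r_2^*\mathcal P
\end{equation}
is homologically trivial, since $m^*P=r_1^*P+r_2^*P$. For $x_1,x_2\in H_1(A,\Z)$ and $y\in H_1(\hat A,\Z)=H^1(A,\Z)$, set
\[
b_Z(x_1,x_2,y)=\AJ(\zeta(Z))(x_1\otimes x_2\otimes y)\in\R/\Z.
\]

\begin{lem}\label{lem:diag}
Let $i:E\to A$ be a homomorphism from an elliptic curve, and let $x\in i_*H_1(E,\Z)$. Then $b_Z(x,x,y)=y(x)/2$ for all $y$.
\end{lem}

\begin{proof}
On $E\times\hat E$, the cycle $Z_0=-[0]$ has class $P^2/2$. As $(i\times\id)^*\mathcal P=(\id\times\hat\imath)^*\mathcal P$, the cycle $z=(i\times\id)^*Z-(\id\times\hat\imath)^*Z_0$ is homologically trivial, and
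\[
(i\times i\times\id)^*\zeta(Z)=(\id\times\id\times\hat\imath)^*\zeta(Z_0)+(m^*-r_1^*-r_2^*)z.
\]
The maps $m$, $r_1$, $r_2$ kill every homology class of the form $x\otimes x\otimes y$. We may thus assume that $A=E$ and $Z=Z_0$.

Identify $\hat E$ with $E$, so that $\mathcal P=\pm(\Delta-E\times 0-0\times E)$. Let $C_{a,b,c}$ be the image of the map $E\to E^3$, $p\mapsto(ap,bp,cp)$. Expanding \eqref{eq:zeta} gives
\[
\zeta(Z_0)=C_{1,0,0}+C_{0,1,0}-C_{1,-1,0}-C_{0,0,1}-C_{1,1,1}+C_{1,0,1}+C_{0,1,1}.
\]
By multilinearity, we may assume that $x$ is primitive and that either $y=x$ or $(x,y)$ is a basis of $H_1(E,\Z)$. The map $q$ is $(s,s,s'):E^3\to(\R/\Z)^3$, where $s$ and $s'$ are the quotients of $E$ by the circles of classes $x$ and $y$.

If $y=x$, all seven curves have one-dimensional images, so $q_*\zeta(Z_0)=0$. Otherwise $(s,s')$ identifies $E$ with $(\R/\Z)^2$, and only the last three curves contribute. Up to sign, $q_*\zeta(Z_0)$ is then the product of $\R/\Z$ with the cycle on $(\R/\Z)^2$ formed by the two axes minus the diagonal. The latter bounds a triangle of area $1/2$. In both cases, \eqref{eq:vol} gives the stated value.
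\end{proof}

\subsection{Two lemmas on families of cycles}\label{ss:fam}

Let $\mathcal A$ be a connected fine moduli space of polarized abelian varieties of the given type, with level structure. Let $T$ be a connected finite \'etale cover of a dense Zariski open subset of $\mathcal A$. Its universal cover $\tilde T$ maps onto a dense open subset $\Sg^0\subset\Sg$. For $t\in\tilde T$, put $X_t=A_t\times A_t\times\hat A_t$; the underlying real torus $X$ does not depend on $t$. We consider a family $\zeta_t$ of homologically trivial cycles of codimension $2$ on the $X_t$, given by a cycle whose components are flat over $T$.

We call $(x_1,x_2,y)\in H\times H\times V$ \emph{isotropic} if $\psi(x_1,x_2)=y(x_1)=y(x_2)=0$. Once $V_\Q$ is identified with $H_\Q$ by means of $\psi$, this says that the three vectors are pairwise orthogonal. We fix an isotropic triple of primitive vectors and set $\gamma=x_1\otimes x_2\otimes y$.

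\begin{lem}\label{lem:rigid}
If $g\geq 4$, then $\AJ(\zeta_t)(\gamma)$ does not depend on $t\in\tilde T$.
\end{lem}

\begin{proof}
Let $N\subset H\otimes H\otimes V\subset H_3(X,\Z)$ be the common kernel of the three contractions. It contains $\gamma$. Its dual $\mathbb V$ is a variation of Hodge structure of weight $3$ on $T$, with associated bundle $\mathcal V$. The $\zeta_t$ define a normal function $\nu$ with values in $\mathcal V/(F^2\mathcal V+\mathbb V)$. The irreducible constituents of $\mathbb V_\CC$ under $\Sp$ have highest weights $(3)$, $(2,1)$ and $(1,1,1)$ (see \cite[\S17.3]{FH}).

At any point, the graded complex of the filtered de Rham complex $\Omega^\bullet_T\otimes\mathcal V$ is the cochain complex of the abelian Lie algebra $\mathfrak n=\mathfrak{sp}^{-1,1}$ with values in $\mathbb V_\CC$. Choose the positive roots so that they include those of $\mathfrak n$. Each of the above highest weights $\lambda$ then has Hodge type $(0,3)$. The only simple root in $\mathfrak n$ is the long root $\alpha=2\varepsilon_g$. By Kostant's theorem \cite{Ko}, the constituent of highest weight $\lambda$ has $H^0$ and $H^1$ irreducible under the Levi subgroup, of highest weights $\lambda$ and $s_\alpha\lambda-\alpha$. As $g\geq4$, we have $\lambda_g=0$, that is, $s_\alpha\lambda=\lambda$. So $H^0$ is concentrated in $\Gr_F^0\mathcal V$, and $H^1$ in $\Omega^1_T\otimes\Gr^0_F\mathcal V$. It follows that the sequence of analytic sheaves
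\[
0\to F^2\mathcal V\xrightarrow{\nabla}\Omega^1_T\otimes F^1\mathcal V\xrightarrow{\nabla}\Omega^2_T\otimes\mathcal V
\]
is exact.

We conclude as in \cite{Gr} and \cite[Chapter~7]{Vo1}. A local lift $\tilde\nu$ of $\nu$ to $\mathcal V$ satisfies $\nabla\tilde\nu\in\Omega^1_T\otimes F^1\mathcal V$, by Griffiths transversality. By the exact sequence, $\nu$ has flat local lifts, and they are unique modulo $\mathbb V$. They define a monodromy-invariant element of $\mathbb V_\CC/\mathbb V$. The monodromy group is arithmetic, hence Zariski dense in $\Sp$. It therefore has no nonzero invariants in $\mathbb V_\Q\otimes_\Q(\CC/\Q)$. The flat lifts are thus rational, so that $\nu$ is a flat section of $\mathbb V_\R/\mathbb V$.
\end{proof}

\begin{lem}\label{lem:cusp}
There are points $t\in\tilde T$ at which $\AJ(\zeta_t)(\gamma)$ is arbitrarily close to $0$.
\end{lem}

\begin{proof}
Choose a Lagrangian subspace $U\subset H_\R$ containing $x_1,x_2,y$. Choose $J_1\in\Sg$ and set $U'=J_1U$. For $\tau\geq1$, let $J_\tau\in\Sg$ be equal to $\tau^{-1}J_1$ on $U$ and to $\tau J_1$ on $U'$. In the metric $\psi(\cdot,J_\tau\cdot)$, the subspaces $U$ and $U'$ are orthogonal. Lengths are multiplied by $\tau^{-1/2}$ on $U$ and by $\tau^{1/2}$ on $U'$. As $\Sg^0$ is dense, we can choose $t(\tau)\in\tilde T$ whose metric is within a factor $2$ of this one.

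Let $n=3g$, and give $X_{t(\tau)}$ the product K\"ahler metric. The total volume of the components of $\zeta_{t(\tau)}$, counted with the absolute values of their multiplicities, is a degree. It is therefore independent of $\tau$.

The tangent space of $X$ is $U^3\oplus U'^3$, and that of $\gamma$ lies in $U^3$. Hence the invariant $1$-forms on $X/\gamma$ have a basis made of $n-3$ forms vanishing on $U'^3$ and $n$ forms vanishing on $U^3$. On $X_{t(\tau)}$, their norms are $O(\tau^{1/2})$ and $O(\tau^{-1/2})$, respectively. A nonzero product of $2n-4$ of them involves at least $n-1$ forms of the second kind, so its norm is $O(\tau^{-1})$. Since $\zeta_{t(\tau)}$ has real dimension $2n-4$, we find that $\mathbf M(q_*\zeta_{t(\tau)})=O(\tau^{-1})$ for a fixed metric on $X/\gamma$. Now apply \eqref{eq:mass}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:P}}

Suppose that an odd multiple of $P^2/2$ is algebraic. As $P^2$ is algebraic, so is $P^2/2$, and this holds at every point of $\Sg$. By countability, a component of the space of pairs of effective cycles with difference of class $P^2/2$ dominates $\mathcal A$. Taking a multisection and shrinking it, we obtain $T$ as in \S\ref{ss:fam} and a family of cycles $Z_t$ of class $P^2/2$. After shrinking again, we may represent the $\zeta(Z_t)$ by a family with flat components.

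The complex structures $J$ defined over $\Q$ are dense in $\Sg$. Fix $t\in\tilde T$ lying above one of them, and let $b=b_{Z_t}$. Every nonzero $x\in H$ comes from an elliptic curve in $A_t$. Thus $b(x,x,y)=y(x)/2$ for all $x$ and $y$, by Lemma~\ref{lem:diag}. Moreover, $b$ vanishes on isotropic triples, by Lemmas~\ref{lem:rigid} and~\ref{lem:cusp}.

For $i,j,k\in\{1,2,3\}$, write $b_{ij}^k=b(e_i,e_j,\alpha_k)$. The first property gives $b_{ij}^k=-b_{ji}^k$. Let $i,j,k$ be distinct. The isotropic triple $(e_i,e_j,\alpha_k)$ gives $b_{ij}^k=0$. The isotropic triple $(e_j-e_i,e_k,\alpha_i+\alpha_j)$ then gives $b_{ik}^i=b_{jk}^j$; call this element $c_k$. With $y=\alpha_1+\alpha_2+\alpha_3$, we get $b(e_i,e_j,y)=c_j-c_i$ for $i\neq j$, while $b(e_1,e_1,y)=1/2$. Therefore
\[
b(e_2-e_1,e_3-e_1,y)=(c_3-c_2)-(c_1-c_2)-(c_3-c_1)+\tfrac12=\tfrac12.
\]
This triple is isotropic, and we have reached a contradiction. \qed

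\section{A congruence between $H^1$ and $H^2$}

When $A$ is very general, the Lefschetz components of $H^k(A,\Q)$ are absolutely irreducible, pairwise non-isomorphic representations of $\Sp$. An algebraic class in $H^{2g}(A\times A,\Z)$ therefore acts on each of them by a rational scalar. This scalar is an integer, since the class preserves a lattice.

\begin{prop}\label{pr:cong}
Let $A$ be very general of dimension $g\geq4$, and let $\Gamma\in H^{2g}(A\times A,\Z)$ be algebraic. Let $a_1$ and $a_2$ be its eigenvalues on $H^1(A,\Q)$ and on the primitive part of $H^2(A,\Q)$. Then $a_1\equiv a_2\pmod 2$. In particular, $A$ is not split.
\end{prop}

The proof rests on a lemma valid for all abelian varieties.

\begin{lem}\label{lem:steenrod}
Let $A$ and $B$ be abelian varieties, with $g=\dim A$, and let $\Gamma\in H^{2g}(A\times A,\Z)$ be algebraic. There is a Hodge class $\Gamma'\in H^{2g+2}(A\times A,\Z)$ such that
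\[
\Gamma(D)^2/2-\Gamma(D^2/2)-\Gamma'(D)
\]
is algebraic for every divisor class $D$ on $A\times B$. Here $\Gamma$ and $\Gamma'$ act through the first factor.
\end{lem}

\begin{proof}
We use the Steenrod operation $S^1:\CH^c/2\to\CH^{c+1}/2$ on smooth projective varieties (see \cite{Br}). It is a derivation, it squares divisor classes, and it commutes with pull-backs. For a morphism $f$ with virtual normal bundle $N_f$, it satisfies $S^1f_*z=f_*(S^1z+c_1(N_f)z)$. In particular, it commutes with push-forwards between abelian varieties. The same formula for the resolution of a subvariety, together with its topological counterpart, shows that $S^1$ induces $\mathrm{Sq}^2$ on cycle classes.

The mod $2$ cohomology of a torus is generated by classes of degree $1$ and square $0$, so $\mathrm{Sq}^2$ vanishes on it. Represent $\Gamma$ and $D$ by cycles, and let $\Theta$ be an integral cycle lifting $S^1\Gamma$. The class of $\Theta$ is then $2\Gamma'$ for an integral Hodge class $\Gamma'$. In $\CH^2(A\times B)/2$ we have
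\[
\Gamma(D)^2=S^1(\Gamma(D))=\Theta(D)+\Gamma(D^2).
\]
Hence $\Gamma(D)^2-\Gamma(D^2)-\Theta(D)=2Z$ in $\CH^2(A\times B)$, for some cycle $Z$. As the cohomology is torsion-free, $Z$ has the required class.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cong}]
Take $B=\hat A$ and $D=P$. We have $\Gamma(P)=a_1P$. The class $\theta$ is indivisible, so $\Gamma-a_2$ maps $H^2(A,\Z)$ into $\Z\theta$. Thus $\Gamma(P^2/2)=a_2P^2/2+\theta\times\kappa$, where $\kappa\in H^2(\hat A,\Z)$ is a Hodge class, hence a divisor class.

By $\Sp$-equivariance, $\Gamma'$ acts on $H^1(A,\Q)$ as multiplication by $c\theta$ for some $c\in\Q$. The coefficient of $\alpha_1\beta_1\alpha_2$ in $\Gamma'(\alpha_2)$ is $c$, so $c\in\Z$ and $\Gamma'(P)=c\theta\cdot P$ is algebraic. By Lemma~\ref{lem:steenrod}, the class $(a_1^2-a_2)P^2/2$ is algebraic. Theorem~\ref{th:P} shows that $a_1^2-a_2$ is even.
\end{proof}

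\section{Indecomposability of the reduced motive}

We now propagate the congruence of Proposition~\ref{pr:cong} to the whole cohomology.

\begin{thm}\label{th:main}
Let $A$ be very general of dimension $g\geq5$. The eigenvalues of an algebraic class $\Gamma\in H^{2g}(A\times A,\Z)$ on $\bigoplus_{0<k<2g}H^k(A,\Q)$ all have the same parity.
\end{thm}

It follows that $\Gamma$ is nilpotent or unipotent on $\bigoplus_{0<k<2g}H^k(A,\Z/2\Z)$. If it is idempotent on this group, it is zero or the identity there. This gives the second assertion of Theorem~\ref{A}, with coefficients in $\Z/2\Z$ and hence also in $\Z$.

\begin{rmk}\label{rk:jac}
For a principal polarization, the class of the diagonal is $(p_1^*\theta+p_2^*\theta\mp P)^g/g!$. Each $\pi_k$ is therefore an integral combination of products of divided powers of $p_1^*\theta$, $p_2^*\theta$ and $P$. On a Jacobian these divided powers are algebraic, by Poincar\'e's formula and by \cite{BGF}. So Theorem~\ref{th:main} does not extend to $g=2$ or $3$.
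\end{rmk}

\subsection{Correspondences as linear forms on polynomials}

The space $H^*(A,\Q)$ has a basis consisting of the classes $\eta_I\theta_S$. Here $I$ and $S$ are disjoint subsets of $\{1,\dots,g\}$, the class $\eta_I$ is a product of one element of $\{\alpha_i,\beta_i\}$ for each $i\in I$, and $\theta_S=\prod_{i\in S}\theta_i$. Let $\Z[u,v,w]_g$ be the group of forms of degree $g$ in three variables, and put $\delta=uw-v^2$.

\begin{lem}\label{lem:phi}
Let $\Gamma\in H^{2g}(A\times A,\Z)$ be $\Sp$-invariant. There is a unique linear form $\varphi_\Gamma:\Z[u,v,w]_g\to\Z$ such that, for $|I|=s$ and $|S|=r$,
\begin{equation}\label{eq:matrix}
\Gamma(\eta_I\theta_S)=\sum_{S'}\varphi_\Gamma\big(u^{g-s-r-i}v^sw^{r-i}\delta^i\big)\,\eta_I\theta_{S'}.
\end{equation}
The sum runs over the subsets $S'$ of cardinality $r$ disjoint from $I$, and $i=|S\setminus S'|$.
\end{lem}

\begin{proof}
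The Lefschetz action of $\SL_2(\Q)$ on $H^*(A,\Q)=\bigotimes_j\langle1,\alpha_j,\beta_j,\theta_j\rangle$ is a tensor product. On the $j$th factor, a matrix with diagonal entries $u,w$ and off-diagonal entries $a,b$ fixes $\alpha_j$ and $\beta_j$, sends $1$ to $u+a\theta_j$, and sends $\theta_j$ to $b+w\theta_j$. As $ab=uw-1$, the degree-preserving part of this operator satisfies \eqref{eq:matrix}, the linear form being evaluation at $(u,1,w)$.

Under $\Sp\times\SL_2$, the cohomology is $\bigoplus_sH^s_{\mathrm{prim}}\otimes\mathrm{Sym}^{g-s}\Q^2$. The above operators thus span the commutant of $\Sp$, and we obtain a form $\varphi_\Gamma$ with rational values. Its values on monomials are the diagonal entries of $\Gamma$. This proves uniqueness. It also proves integrality, since our basis differs from a basis of $H^*(A,\Z)$ only by scalars.
\end{proof}

Let $\mathcal I_g\subset\F_2[u,v,w]_g$ consist of the forms killed by $\varphi_\Gamma$ modulo $2$, for every algebraic $\Gamma$ on every very general abelian variety of dimension $g$, of every type. We shall use the coordinates
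\[
\ell_1=u+v,\qquad \ell_2=w+v,\qquad \ell_3=v.
\]
Modulo $2$, we have $\delta=\ell_1\ell_2+\ell_1\ell_3+\ell_2\ell_3$. Proposition~\ref{pr:cong} for $g=4$ reads
\begin{equation}\label{eq:base}
u^3v+u^2v^2=\ell_1\ell_3(\ell_1+\ell_3)^2\in\mathcal I_4.
\end{equation}

\subsection{Symmetry and specialization}

\begin{lem}\label{lem:sym}
The subspace $\mathcal I_g$ is stable under permutations of $\ell_1,\ell_2,\ell_3$.
\end{lem}

\begin{proof}
Transposing $\Gamma$ replaces it with its adjoint for Poincar\'e duality. This exchanges $u$ and $w$, hence $\ell_1$ and $\ell_2$.

Next, push $\Gamma$ forward by the automorphism $(a,b)\mapsto(a,a+b)$ of $A\times A$. The new class sends $\eta$ to $\sum\eta'\,\Gamma(\eta'')$, where $\sum\eta'\otimes\eta''$ is the coproduct of $\eta$. Its diagonal entry on a monomial in the $\alpha_i,\beta_i$ is the sum of the diagonal entries of $\Gamma$ on all submonomials. Its linear form is therefore $f\mapsto\varphi_\Gamma(f(u,u+v,u+2v+w))$. Modulo $2$, this substitution exchanges $\ell_1$ and $\ell_3$ and fixes $\ell_2$.
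\end{proof}

\begin{lem}\label{lem:spec}
If $f\in\mathcal I_g$, then $uf$, $vf$, $wf$ and $\delta\,\partial f/\partial w$ belong to $\mathcal I_{g+1}$.
\end{lem}

\begin{proof}
Let $\Gamma$ be an algebraic self-correspondence of a very general abelian variety of dimension $g+1$. Its class remains algebraic on a product $E\times B$, where $E$ is an elliptic curve with homology $\langle e_1,f_1\rangle$ and $B$ is very general of dimension $g$. We choose $E$ with an automorphism $\varepsilon$ of order $6$, which has trace $1$. Invariance under $\SL(H^1(E,\Q))$ lets us write
\[
\Gamma=\pi_0\times\Gamma_0+\pi_1\times\Gamma_1+\pi_2\times\Gamma_2+[\mathrm{pt}]\times\Gamma_-+[E^2]\times\Gamma_+
\]
on $E^2\times B^2$, where the $\pi_k$ are the projectors of $E$.

Pushing forward to $B^2$ shows that $\Gamma_-$ is algebraic. If we first intersect with an axis of $E^2$, we find that $\Gamma_0$ and $\Gamma_2$ are algebraic. If we first intersect with the graph of $\varepsilon$, we obtain $\Gamma_0-\Gamma_1+\Gamma_2$, so that $\Gamma_1$ is algebraic too. The linear forms of $\Gamma_0$, $\Gamma_1$, $\Gamma_2$ send $f$ to $\varphi_\Gamma(uf)$, $\varphi_\Gamma(vf)$, $\varphi_\Gamma(wf)$. This proves the first three assertions.

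As $d_1=1$, the class $\theta_1$ is that of a point of $E$. For $I,S\subset\{2,\dots,g+1\}$, formula \eqref{eq:matrix} therefore gives
\[
\Gamma_-(\eta_I\theta_S)=\varphi_\Gamma\big(\delta\,u^{g-s-r}v^sw^{r-1}\big)\sum_{j\in S}\eta_I\theta_{S\setminus\{j\}},
\]
the right-hand side being zero if $S$ is empty. Follow $\Gamma_-$ by multiplication by the divisor class $\theta_2+\dots+\theta_{g+1}$. The result is an algebraic correspondence on $B$ with diagonal entries $r\,\varphi_\Gamma(\delta\,u^{g-s-r}v^sw^{r-1})$. Its linear form is $f\mapsto\varphi_\Gamma(\delta\,\partial f/\partial w)$, whence the last assertion.
\end{proof}

\begin{lem}\label{lem:ideal}
Let $g\geq5$. Let $\varphi:\F_2[u,v,w]_g\to\F_2$ be a linear form which vanishes on $\mathcal I_g$ and on $u^g$, $u^{g-1}v$, $w^g$. Then $\varphi$ vanishes on all multiples of $u^2$ and of $w^2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:spec}, the sum $\mathcal I$ of the $\mathcal I_g$ is an ideal. By \eqref{eq:base} and Lemma~\ref{lem:sym}, it contains
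\begin{equation}\label{eq:R1}
\ell_i^3\ell_j+\ell_i\ell_j^3\qquad(i\neq j).
\end{equation}
One of these forms is $w^3v+w^2v^2$. By Lemma~\ref{lem:spec}, the ideal $\mathcal I$ thus contains $\delta w^2v=\delta\ell_3(\ell_2+\ell_3)^2$. Reducing modulo \eqref{eq:R1} and permuting the indices, we see that it contains
\begin{equation}\label{eq:R2}
\ell_i\ell_k^4+\ell_i\ell_j^2\ell_k^2\qquad(i,j,k\text{ distinct}).
\end{equation}

Consider the monomials of degree $g$ in $\ell_1,\ell_2,\ell_3$. By \eqref{eq:R1}, two monomials which involve all three variables, and whose exponents agree modulo $2$, are congruent modulo $\mathcal I$. In a monomial involving exactly two variables, \eqref{eq:R1} allows us to make one exponent at least $4$, since $g\geq5$. Then \eqref{eq:R2} turns it into a monomial involving all three. None of these moves changes the exponents modulo $2$.

Hence there is a linear form $\varphi_0$ whose value on a monomial depends only on the exponents modulo $2$, and which agrees with $\varphi$ except possibly on $\ell_1^g,\ell_2^g,\ell_3^g$. It vanishes on the multiples of $u^2=\ell_1^2+\ell_3^2$ and of $w^2=\ell_2^2+\ell_3^2$. The difference $\varphi-\varphi_0$ is a combination of the evaluations at $(u,v,w)=(1,0,0)$, $(0,0,1)$, $(1,1,1)$. As it vanishes on $u^g$, $u^{g-1}v$ and $w^g$, it is zero.
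\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

After subtracting multiples of the diagonal, of $\pi_0$ and of $\pi_{2g}$, we may assume that $\Gamma$ vanishes on $H^0$, $H^1$ and $H^{2g}$. It suffices to show that the integer matrix \eqref{eq:matrix} is nilpotent modulo $2$. Replacing $\Gamma$ with a power, we may assume that this matrix is idempotent modulo $2$. We must then prove that the reduction $\varphi$ of $\varphi_\Gamma$ modulo $2$ is zero. By Lemma~\ref{lem:ideal}, only the four values
\[
c=\varphi(uwv^{g-2}),\quad c'=\varphi(v^g),\quad c_u=\varphi(uv^{g-1}),\quad c_w=\varphi(wv^{g-1})
\]
can be nonzero. We examine three blocks of the matrix, each obtained by fixing $\eta_I$ and $r$.

Take $s=g-4$ and $r=2$. The sets $S$ are the six vertices of an octahedron. The block is $cN+c'N'$, where $N$ is the adjacency matrix and $N'$ is the antipodal involution. These matrices commute and $N^2\equiv0\pmod 2$, so the square of the block is $c'\,\id$. Idempotence forces $c=c'=0$.

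Take $s=g-5$ and $r=2$. The block is $c_u$ times the adjacency matrix of the Petersen graph. Its diagonal entries vanish, whereas those of its square equal $3c_u$. Hence $c_u=0$. The same argument with $r=3$ gives $c_w=0$. \qed

\section{Zero-cycles on proper subvarieties}

We finally return to the endomorphism $e(\Xi)$ defined in the introduction. When $A$ is very general, it is multiplication by an integer.

\begin{thm}\label{th:zero}
Let $A$ be very general, either of dimension $g\geq5$, or principally polarized of dimension $g=4$. Let $f:Y\to A$ be a morphism from a smooth projective variety, and let $\Xi\in\CH^{\dim Y}(A\times Y)$. If $e(\Xi)$ is odd, then $f$ is surjective.
\end{thm}

A smooth ample divisor on $A$ has Albanese variety $A$, by the Lefschetz hyperplane theorem. Theorem~\ref{B} therefore follows.

\begin{proof}
The correspondence $\Gamma=(\id\times f)_*\Xi$ acts on $H^1(A,\Q)$ as $e(\Xi)$, and its action on cohomology factors through $f^*$. If $f$ is not surjective, then $f^*$ vanishes on $H^{2g-1}(A,\Q)$. So it suffices to know that the eigenvalues of $\Gamma$ on $H^1$ and on $H^{2g-1}$ have the same parity. For $g\geq5$, this is Theorem~\ref{th:main}.

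Let $g=4$, with $\theta$ principal. Write $\Gamma(\theta)=\lambda\theta$ and $\Gamma(\theta^2)=\mu\theta^2$. We apply Lemma~\ref{lem:steenrod} with $B=0$ and $D=\theta$. By $\Sp$-equivariance, $\Gamma'$ acts on $H^2(A,\Q)$ as
\[
\eta\mapsto c\,\theta\eta+c'\Lambda(\eta)\,\theta^2/2,
\]
where $\Lambda$ is the invariant linear form with $\Lambda(\theta_i)=1$. Evaluating on $\alpha_1\alpha_2$ and on $\theta_1$ shows that $c$ and $c'$ are integers. Thus $\Gamma'(\theta)=(c+2c')\theta^2$ is algebraic, and so is $(\lambda^2-\mu)\theta^2/2$. By Remark~\ref{rk:theta}, we have $\lambda\equiv\mu\pmod2$. On the other hand, \eqref{eq:matrix} gives
\[
\lambda=\varphi_\Gamma(u^3w+3u^2\delta)\equiv\varphi_\Gamma(u^2v^2),\qquad
\mu=\varphi_\Gamma(u^2w^2+4uw\delta+\delta^2)\equiv\varphi_\Gamma(v^4).
\]
Together with \eqref{eq:base}, this yields $\varphi_\Gamma(u^3v)\equiv\varphi_\Gamma(v^4)$. The same argument for the transpose of $\Gamma$ yields $\varphi_\Gamma(w^3v)\equiv\varphi_\Gamma(v^4)$. Since $\varphi_\Gamma(u^3v)$ and $\varphi_\Gamma(w^3v)$ are the eigenvalues of $\Gamma$ on $H^1$ and on $H^7$, the proof is complete.
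\end{proof}

\end{document}
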